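\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Dense}{\textsc{Dense}}

\title{$b$-coloring has approximation threshold $4/3$ on co-bipartite graphs and $k^2/(2k-1)$ on graphs with stability $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{b-coloring}, adjacent vertices get different colors and each color class has a vertex with neighbors in all remaining classes. The \emph{b-chromatic number} $\chi_b$ is the largest number of colors in such a coloring. Bonomo, Schaudt, Stein and Valencia-Pabon proved that $\chi_b$ is NP-hard to compute on co-bipartite graphs.

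On graphs with stability at most $k$, an arbitrary b-coloring approximates $\chi_b$ within a factor of $k^2/(2k-1)$. We show that this is optimal for every $k\ge2$:
\begin{enumerate}
\item No smaller constant is achievable on complements of $k$-partite graphs, unless NP has randomized subexponential algorithms. In particular, the threshold for co-bipartite graphs is $4/3$.
\item On graphs with stability at most $k$, achieving a smaller constant is NP-hard.
\item On co-bipartite graphs, achieving a constant below $10/9$ is NP-hard.
\end{enumerate}
The first result uses Khot's quasi-random PCP. The other two use the recent Unique Games Theorem.
\end{abstract}

\section{Introduction}

In a proper coloring of a graph $G$, a vertex is \emph{dominating} if it has a neighbor in each color class other than its own. The coloring is a \emph{b-coloring} if each class has a dominating vertex, and the \emph{b-chromatic number} $\chi_b(G)$ is the largest number of colors in a b-coloring. Irving and Manlove~\cite{IM} introduced this parameter to measure the worst case of a simple heuristic, which dissolves classes without a dominating vertex until none is left. The heuristic also produces a b-coloring in polynomial time, and we ask whether any efficient algorithm has a better guarantee for $\chi_b$.

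The \emph{stability} of a graph is the size of its largest stable set. Fix $k\geq 2$ and put
\[
c_k=\frac{k^2}{2k-1}.
\]
Kouider and Zaker~\cite{KZ} proved that $\chi_b\le c_k\omega$ for complements of $k$-partite graphs, and that this is tight. Their counting also gives the following.

\begin{proposition}\label{prop:upper}
If $G$ has stability at most $k$, then $\chi(G)\le\chi_b(G)\le c_k\chi(G)$. Hence every b-coloring of $G$ is a $c_k$-approximation.
\end{proposition}

On general graphs, $\chi_b$ is NP-hard to compute~\cite{IM}, has no approximation scheme unless $\mathrm{P}=\mathrm{NP}$~\cite{CVV}, and is even hard to approximate within $n^{1/4-\varepsilon}$~\cite{GK}. Bonomo, Schaudt, Stein and Valencia-Pabon~\cite{BSSV} proved NP-hardness on co-bipartite graphs and gave a polynomial algorithm for tree-cographs. The algorithm has since been extended to bounded clique-width~\cite{JLL}, and the hardness result is part of a recent dichotomy for $H$-free graphs~\cite{Ahn}. We know of no earlier explicit inapproximability factor for co-bipartite graphs, or for bounded stability.

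The closest work on approximation concerns minimum maximal matchings. Dudycz, Lewandowski and Marcinkowski~\cite{DLM} showed that the factor $2$ is optimal under the Unique Games Conjecture. Dudycz, Manurangsi and Marcinkowski~\cite{DMM} extended this to bipartite graphs under stronger variants of the conjecture. Like~\cite{DLM}, we place matchings inside a long code construction in the style of Khot and Regev~\cite{KR}. For $k\ge3$ there is a further difficulty: a color class can have several vertices and still be too small, and we must be able to extend every such class.

The paper is arranged as follows. Section~\ref{sec:cliques} restates b-colorings in terms of the complement graph.

Section~\ref{sec:games} contains the main construction, which turns a labelling game into a b-coloring instance.

In Section~\ref{sec:np} we prove that $c_k$ is the threshold for stability at most $k$, and we obtain the factor $10/9$ for co-bipartite graphs. Both results use the Unique Games Theorem of the 2026 preprint~\cite{UG} as a black box. Without it, they are conditional on the Unique Games Conjecture.

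In Section~\ref{sec:cobip} we prove that $c_k$ is also the threshold for complements of $k$-partite graphs, unless $\mathrm{NP}\subseteq\bigcap_{\xi>0}\mathrm{BPTIME}(2^{n^\xi})$. This part does not use~\cite{UG}. We do not prove it under $\mathrm{P}\ne\mathrm{NP}$ alone, and we end by describing what would suffice for that.

\section{b-colorings and clique partitions}\label{sec:cliques}

A coloring of $G$ is a partition of $H=\overline G$ into cliques. A vertex is \emph{complete} to a clique if it is adjacent in $H$ to all of its vertices. Thus a vertex is dominating exactly when it is complete to no class. A \emph{dominated family} in $H$ is a family of disjoint cliques, each with a chosen \emph{representative} vertex, such that no representative is complete to a member of the family. The b-colorings of $G$ are the dominated families that cover $H$.

A matching is \emph{strongly maximal} if it has no augmenting path of length one or three. If $H$ is triangle-free, the b-colorings of $G$ correspond to the strongly maximal matchings $M$ of $H$, and they use $|V(G)|-|M|$ colors~\cite{BSSV}.

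\begin{lemma}\label{lem:heur}
From a coloring in which $m$ classes have dominating vertices, one obtains in polynomial time a b-coloring with at least $m$ colors.
\end{lemma}

\begin{proof}
While some class has no dominating vertex, move each of its vertices to another class in which it has no neighbor. The coloring stays proper, and dominating vertices stay dominating.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take a b-coloring with $b$ classes, $s$ of them singletons. Then $2b-s\le|V(G)|\le k\chi(G)$. The singletons form a clique of $G$, and each is adjacent in $G$ to the representatives of the other $b-s$ classes. So $s+(b-s)/k\le\chi(G)$. Adding $k-1$ times the first inequality to $k$ times the second gives $(2k-1)b\le k^2\chi(G)$. The lower bound follows from Lemma~\ref{lem:heur}, since every proper coloring has at least $\chi(G)$ classes.
\end{proof}

Our graphs will be quotients, and we will argue in the graph above them.

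\begin{lemma}\label{lem:quot}
Let a finite group $\mathcal G$ act by automorphisms on a graph $\widehat H$. Suppose that no walk of length at most three joins a vertex $v$ to $\phi v$ with $\phi\neq1$. Let $H$ be the graph of orbits. Then cliques of $\widehat H$ project bijectively onto cliques of $H$, and every clique of $H$ lifts uniquely through any given lift of one of its vertices. In particular, dominated families of size $m$ in $H$ correspond to invariant dominated families of size $m|\mathcal G|$ in $\widehat H$.
\end{lemma}

\begin{proof}
The hypothesis for lengths at most two says that the action is free, that $H$ has no loops, and that an edge lifts uniquely through a given lift of one end. The hypothesis for length three says that the lifts through $v$ of two edges of a triangle span a triangle. This proves the statement about cliques. For the last statement, apply it to a clique together with a vertex complete to it.
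\end{proof}

\section{From games to b-colorings}\label{sec:games}

The \emph{density} of a subset is its relative size. Let $\Gamma$ be a finite abelian group of order $R$. A \emph{$\Gamma$-game} is a finite set $X$ with a free action $p\mapsto p+a$ of $\Gamma$, together with a symmetric function $d\colon X\times X\to\mathbb N\cup\{\infty\}$ such that $d(p,p)=0$ and $d(p+a,q+a)=d(p,q)$. We do not require the triangle inequality. A map $\sigma$ into $\Gamma$, or into the subsets of $\Gamma$, is \emph{equivariant} if $\sigma(p+a)=\sigma(p)+a$. For an integer $r$ we use the following notions.
\begin{itemize}
\item The game is \emph{$r$-satisfiable} if there are an invariant set $X_0$ of density at least $1-1/r$ and an equivariant $\sigma\colon X_0\to\Gamma$ with $\sigma(p)=\sigma(q)$ whenever $p,q\in X_0$ and $d(p,q)\le r$.
\item The game is \emph{$r$-sound} if the following holds. Let $Z,Z'$ be invariant sets of density at least $1/r$. Let $J,J'$ be equivariant maps on $Z,Z'$ whose values are subsets of $\Gamma$ of size at most $r$. For $p\in Z$, let $Y(p)$ be a set of at most $r^R$ points $q$ with $d(p,q)\le r$. Then there are $p\in Z$ and $p'\in Z'$ with
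\[
J(p)\cap J'(p')=\emptyset\quad\text{and}\quad d(p',q)\le d(p,q)+1\ \text{ for all }q\in Y(p).
\]
\item The game is \emph{weakly $r$-sound} if this holds whenever $Z=Z'$.
\end{itemize}

\subsection{Products of cycles}

Let $\Omega=\Z_L$ be a cycle. On $\Omega^\Gamma$, let $\dist$ be the maximum of the cyclic distances in the coordinates. We need a special case of a theorem of Dinur, Mossel and Regev. It involves the degree-$D$ influences of the coordinates on an indicator function, which are nonnegative and sum to at most $D$.

\begin{theorem}[{\cite[Theorem 3.1]{DMR}}]\label{thm:dmr}
Let $T$ be a symmetric Markov operator on $\Omega$ whose nontrivial eigenvalues have absolute value less than $1$, and let $\eta>0$. There are $\kappa,\tau,D>0$ such that, for all $n$ and all $B,B'\subseteq\Omega^n$ of density at least $\eta$, either $\E[1_B\cdot T^{\otimes n}1_{B'}]\ge\kappa$, or some coordinate has degree-$D$ influence at least $\tau$ on both $1_B$ and $1_{B'}$.
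\end{theorem}

We need a version in which one coordinate of each point may be changed arbitrarily. A \emph{perturbed set} is a set $B\subseteq\Omega^\Gamma$ with a map $x\mapsto\hat x$ that changes at most one coordinate of each $x\in B$.

\begin{lemma}\label{lem:lists}
For all $L\ge3$ and $\eta>0$ there is $t$ with the following property. One can assign a list $J(B)\subseteq\Gamma$ to each perturbed set $B$, and a list $J'(B')\subseteq \Gamma$ to each nonempty set $B'\subseteq\Omega^\Gamma$, so that:
\begin{itemize}
\item[$(i)$] the lists have size at most $t$, and the assignments commute with permutations of the coordinates;
\item[$(ii)$] if $B,B'$ have density at least $\eta$ and $J(B)\cap J'(B')=\emptyset$, then $\dist(\hat x,x')\le4$ for some $x\in B$ and $x'\in B'$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with a hypercontractive inequality. For $u\ge0$, let $u^*(x)$ be the maximum of $u$ within distance $1$ of $x$. Define $q>1$ by $L^{1-1/q}=1+1/L$. On a single cycle, with $w=u-\min u$,
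\[
\|u\|_q\le\min u+L^{1-1/q}\,\E w\le\E u+\tfrac1L\max w\le\E u^*.
\]
The last step follows by walking from a minimum of $u$ to a maximum. The inequality $\|u\|_q\le\E u^*$ extends to products by induction, since
\[
\big\|\,\|u\|_{q,y}\big\|_{q,x}\le\|\E_y u^{*y}\|_{q,x}\le\E_y\|u^{*y}\|_{q,x}\le\E u^*,
\]
where $u^{*y}$ maximizes over the variables $y$ only. Hence a set whose $1$-neighborhood has density $\pi$ has density at most $\pi^q$.

Let $f(x)=\dist(x,B')$. Let $\osc_c f(x)$ be the maximum minus the minimum of $f$ on the line through $x$ in direction $c$, and put $\pi_c=\Pr[\osc_cf\ge2]$. We show that $\sum_c\pi_c\le L$. Let $\tilde f$ be the distance to $B'$ in the torus $(\mathbb R/L\Z)^\Gamma$. It is $1$-Lipschitz for the maximum norm, so $\sum_c|\partial_c\tilde f|\le1$ almost everywhere. Integrating along lines gives $\sum_c\E\osc_c\tilde f\le L$. If a point $y$ of the torus rounds to $x$, then $\osc_c\tilde f(y)\ge\osc_cf(x)-1$. So $\pi_c\le\E\osc_c\tilde f$, as required.

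Let $F_c=\{x:\osc_cf(x)\ge4\}$. On the $1$-neighborhood of $F_c$ we have $\osc_cf\ge2$, so $F_c$ has density at most $\pi_c^q$.

Take $\kappa,\tau,D$ from Theorem~\ref{thm:dmr} for the walk that adds $-1$, $0$ or $1$ with equal probability. Choose $\lambda>0$ with $L\lambda^{q-1}\le\kappa/3$. Let $C'=\{c:\pi_c\ge\lambda\}$, so that $|C'|\le L/\lambda$. Let $C$ consist of the coordinates $c$ for which $\{x\in B:\hat x_c\ne x_c\}$ has density at least $\kappa\lambda/(3L)$, so that $|C|\le 3L/(\kappa\lambda)$. Obtain $J(B)$ from $C$, and $J'(B')$ from $C'$, by adding the coordinates of degree-$D$ influence at least $\tau$ on $1_B$ and on $1_{B'}$, respectively. This gives $(i)$.

Suppose the lists are disjoint. By Theorem~\ref{thm:dmr}, the points $x\in B$ with $f(x)\le1$ have density at least $\kappa$. The points of $B$ changed in a coordinate of $C'$ have density at most $\kappa/3$. The set $\bigcup_{c\notin C'}F_c$ has density at most $L\lambda^{q-1}\le\kappa/3$. So some $x\in B$ with $f(x)\le1$ is of neither kind, and then $f(\hat x)\le4$.
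\end{proof}

\subsection{The construction}

\begin{theorem}\label{thm:gadget}
For all $k\ge2$ and $0<\delta<1$ there is $r$ such that the following holds for every fixed $\Gamma$ with $|\Gamma|\ge r$. From a $\Gamma$-game one can construct in polynomial time a complement $G_1$ of a $k$-partite graph and a graph $G_2$ with stability at most $k$, such that $\chi(G_i)=|V(G_i)|/k$ and:
\begin{itemize}
\item[$(a)$] if the game is $r$-satisfiable, then $\chi_b(G_i)\ge(1-\delta)c_k\chi(G_i)$ for $i=1,2$;
\item[$(b)$] if it is $r$-sound, then $\chi_b(G_1)\le(1+\delta)\chi(G_1)$;
\item[$(c)$] if it is weakly $r$-sound, then $\chi_b(G_2)\le(1+\delta)\chi(G_2)$, and for $k=2$ also $\omega(G_2)\le\delta|V(G_2)|$.
\end{itemize}
\end{theorem}

\begin{proof}
Put
\[
\eta=\frac{\delta}{16k},\quad \Lambda=\Big\lceil\frac{8k}\delta\Big\rceil,\quad\rho=4\Lambda,\quad h=\Big\lceil\frac{48\rho}\delta\Big\rceil,\quad P=(2k-1)h+12\rho,
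\]
and $L=kP$. Cut $\Omega=\Z_L$ into $k$ periods of length $P$, indexed by $i\in\Z_k$. Period $i$ consists, in this order, of $(k-1)h$ points of a set $I_*$, a gap of $6\rho$ points, an interval $I_i$ of $kh$ points, and another gap of $6\rho$ points. The gaps have density at most $\delta/4$, and they ensure the following.
\begin{itemize}
\item[$(\ast)$] A chain of at most three arcs of radius at most $\rho$, in which consecutive arcs intersect, meets at most one of $I_*,I_0,\dots,I_{k-1}$.
\end{itemize}

The group $\Gamma\times\Z_k$ acts on $\Omega^\Gamma$ by $((a,j)x)_{c+a}=x_c+jP$. Call $x$ \emph{generic} if, for every $\phi\ne(0,0)$, the points $x$ and $\phi x$ are more than $6\rho$ apart in at least four coordinates. The set of generic points is invariant, and its density tends to $1$ as $R\to\infty$. Indeed, for $\phi=(0,j)$ all coordinates are far apart. For $\phi=(a,j)$ with $a\ne0$, there are at least $R/3$ disjoint pairs $\{c,c+a\}$, and each gives a far coordinate independently with probability at least $1/2$. A union bound over the $kR$ choices of $\phi$ finishes the argument.

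Take $t$ from Lemma~\ref{lem:lists}. Choose $r\ge\max\{t,kL,\Lambda^2/\eta\}$ so large that the nongeneric points have density at most $\delta/(8k)$ whenever $R\ge r$.

We define a $k$-partite graph $\widehat H$. Its vertices are the tuples $v=(p,x,\ell,i)$, where $p\in X$, the point $x\in\Omega^\Gamma$ is generic, $\ell\in\{1,\dots,\Lambda\}$ is the \emph{level}, and $i\in\Z_k$ is the \emph{part}. The \emph{arc of $v$ at $c$} is the arc with center $x_c$ and radius $4\ell$. Two vertices $(p,x,\ell,i)$ and $(p',x',\ell',i')$ are adjacent if $i\ne i'$, $d(p,p')\le\ell+\ell'$, and one of the following holds.
\begin{itemize}
\item Their arcs intersect at every coordinate. The edge is then \emph{regular}.
\item Their arcs intersect at every coordinate but one, say $c$. Moreover, one of the two vertices, the \emph{source}, has an arc at $c$ that meets $I_*$, and the arc of the other at $c$ meets $I_j$, where $j$ is the part of the source. The edge is then \emph{special at $c$}.
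\end{itemize}
The $k$ vertices with given $(p,x,\ell)$ form a clique, which we call a \emph{column}. Let $N$ be the number of columns. Note that $N\ge\frac12|X|L^R\Lambda$.

The map $(p,x,\ell,i)\mapsto(p+a,(a,j)x,\ell,i+j)$ is an automorphism of $\widehat H$. Along a walk of length at most three, all but three coordinates move by at most $6\rho$. So Lemma~\ref{lem:quot} applies, by genericity. Let $G_1$ and $G_2$ be the complements of the quotients of $\widehat H$ by $\Gamma$ and by $\Gamma\times\Z_k$, respectively. The first quotient is $k$-partite, and the second has no clique on $k+1$ vertices. The columns give $\chi(G_i)=|V(G_i)|/k$, which is $N$ divided by the order of the group.

\medskip\noindent\emph{Proof of $(a)$.}
Partition the points of $\Omega$ outside the gaps into \emph{blocks}, each with $k-1$ points of $I_*$ and one point of each $I_i$, so that adding $P$ permutes the blocks in orbits of size $k$. To do this, choose $h$ blocks that together contain one point of each orbit outside the gaps, and add their translates.

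Let $X_0$ and $\sigma$ witness satisfiability. Fix $p\in X_0$, a level, a block, and all coordinates of $x$ except $x_{\sigma(p)}$. Letting $x_{\sigma(p)}$ range over the block gives a \emph{bundle} of $2k-1$ columns, provided that all these points are generic. The bundles are disjoint. They contain at least $(1-\delta)N$ columns, as the gaps, the set $X\setminus X_0$ and the nongeneric points each cost at most a $\delta/4$ fraction of $|X|L^R\Lambda$. A column of a bundle, and each of its vertices, has \emph{type} $*$ or $i$ according as $x_{\sigma(p)}$ lies in $I_*$ or in $I_i$.

We partition a bundle as follows. For each $i$, the vertex of type $i$ in part $i$ is a singleton class. The other $k-1$ vertices of type $i$ are matched, by special edges, to the $k-1$ vertices of type $*$ in part $i$. This gives $k^2$ classes. The representatives are the singletons and the vertices of type $*$. The group acts freely on the bundles, so we can make these choices invariantly. Each column outside the bundles is a further class.

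Let $z$ be a representative in part $l$, so that its type is $*$ or $l$. It is not complete to a column, since $\widehat H$ is $k$-partite. Any other class has a vertex in some part $i$ and a vertex $v$ of type $i$, possibly the same one. If $z$ is complete to this class, then $l\ne i$ and $z$ is adjacent to $v$. As $2\Lambda\le r$, the map $\sigma$ takes the same value $c$ at $z$ and $v$. Their types differ, so by $(\ast)$ the edge is special at $c$, with source $z$. Then the arc of $v$ meets both $I_l$ and $I_i$, contradicting $(\ast)$.

Hence at least $(1-\delta)c_kN$ classes have a dominating vertex. Lemmas~\ref{lem:heur} and~\ref{lem:quot} give $(a)$.

\medskip
The other two statements rest on the following extension property.

\begin{claim}\label{claim:extend}
Let $K$ be a clique of $\widehat H$ that misses part $j$, and let $v=(p,x,\ell,i)\in K$. There is a point $\hat x$, differing from $x$ in at most one coordinate, with the following property. A vertex $z=(p',x',\ell',j)$ is complete to $K$ whenever $\ell'>\ell$, $\dist(\hat x,x')\le4$, and $d(p',q)\le d(p,q)+1$ for the first entry $q$ of every vertex of $K$.
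\end{claim}

We first describe $K$. Suppose that an edge $sy$ of $K$ is special at $c$, with source $s$ in part $m$, and let $w$ be a third vertex of $K$. By $(\ast)$, the arc of $y$ at $c$ meets $I_m$ and no other of our sets. Since $w$ is not in part $m$, the edge $yw$ cannot be special at $c$. So the arcs of $y$ and $w$ at $c$ intersect. By $(\ast)$ again, $sw$ is special at $c$ with source $s$. Thus all edges of $K$ at $s$ are special at $c$, and the arcs at $c$ of the other vertices meet $I_m$ and intersect pairwise. An edge of $K-s$ cannot be special at another coordinate $c'$, because the same argument would make an edge at $s$ special at $c'$ too. So $K-s$ has only regular edges.

If $v$ is not the source of an edge of $K$, let $\hat x=x$. Then every arc of $z$ contains the corresponding arc of $v$, so the conditions on arcs pass from $v$ to $z$. If $v=s$, then by Helly's theorem for intervals, $I_m$ and the arcs at $c$ of the vertices of $K-s$ have a common point. Let $\hat x$ be $x$ with $x_c$ replaced by this point. The arc of $z$ at $c$ contains that point, and the other arcs of $z$ contain those of $v$. So $z$ meets the conditions on arcs for a special edge to $v$ and for regular edges to $K-v$. In both cases the conditions on $d$ hold because $\ell'\ge\ell+1$. This proves Claim~\ref{claim:extend}.

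\medskip\noindent\emph{Proof of $(b)$ and $(c)$.}
Suppose that one of the statements fails, and lift to an invariant dominated family in $\widehat H$. A b-coloring with too many colors lifts to more than $(1+\delta)N$ cliques. Each part has $N$ vertices, so each part is missed by more than $\delta N$ of them. For $k=2$, a clique of $G_2$ of density more than $\delta$ lifts to a dominated family of singletons with the same property.

We will find parts $i,j$, levels $\ell<\ell'$, and invariant sets $Z,Z'$ of density at least $1/r$, such that the sets
\begin{align*}
B_p&=\{x:(p,x,\ell,i)\text{ represents a clique that misses part }j\}&&(p\in Z),\\
B'_p&=\{x:(p,x,\ell',j)\text{ is a representative}\}&&(p\in Z')
\end{align*}
have density at least $\eta$ in $\Omega^\Gamma$. In case $(c)$ we will have $Z=Z'$.

In case $(b)$, let $\ell_0$ be the largest level such that at least $\delta N/4$ representatives have level at least $\ell_0$. Some part $j$ and some level $\ell'\ge\ell_0$ contain at least $\delta N/(4k\Lambda)$ representatives. A level has only $kN/\Lambda\le\delta N/8$ vertices, so fewer than $\delta N/2$ representatives have level at least $\ell_0$. Hence some part $i$ and some level $\ell<\ell_0$ contain at least $\delta N/(2k\Lambda)$ representatives of cliques that miss part $j$. Both sets of representatives have density at least $2\eta$ in $X\times\Omega^\Gamma$. By averaging, we obtain $Z$ and $Z'$ of density at least $\eta$.

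In case $(c)$, let $j=0$. Some part $i$ contains at least $\delta N/k$ representatives of cliques that miss part $j$. They have density at least $8\eta$ among the triples $(p,x,\ell)$. So for a fraction at least $7\eta$ of the pairs $(p,\ell)$, they have density at least $\eta$ in $\Omega^\Gamma$. As $1/\Lambda\le2\eta$, a fraction at least $5\eta$ of the points $p$ have two such levels. Some pair $\ell<\ell'$ therefore works for an invariant set $Z$ of density at least $\eta/\Lambda^2$. The action of $\Z_k$ carries the representatives of level $\ell'$ from part $i$ to part $j$ without changing $p$. So we may take $Z'=Z$.

Now make each $B_p$ a perturbed set by Claim~\ref{claim:extend}. We do so for one $p$ in each orbit and translate. Then the lists $J(B_p)$ and $J'(B'_p)$ of Lemma~\ref{lem:lists} are equivariant in $p$. Let $Y(p)$ consist of the first entries of the vertices in the cliques represented by $(p,x,\ell,i)$ with $x\in B_p$. It has at most $kL^R\le r^R$ elements $q$, each with $d(p,q)\le2\Lambda\le r$. Soundness gives $p\in Z$ and $p'\in Z'$ with disjoint lists and with $d(p',q)\le d(p,q)+1$ on $Y(p)$. Lemma~\ref{lem:lists} gives $x\in B_p$ and $x'\in B'_{p'}$ with $\dist(\hat x,x')\le4$. By Claim~\ref{claim:extend}, the representative $(p',x',\ell',j)$ is complete to a member of the family, a contradiction.
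\end{proof}

\section{NP-hardness results for bounded stability}\label{sec:np}

A \emph{translation instance} over $\Gamma$ is a bipartite multigraph in which each edge $e=wv$, with $w$ on the left, carries a constraint $\mathrm{lab}(v)=\mathrm{lab}(w)+c_e$. Its \emph{value} is the largest fraction of constraints satisfied by a labelling with elements of $\Gamma$.

\begin{theorem}[{\cite[Theorem 1.1]{UG}}]\label{thm:ug}
For all $\varepsilon,\xi\in(0,1/2)$ there is a group $\Gamma=\Z_2^s$ such that it is NP-hard to distinguish translation instances over $\Gamma$ of value at least $1-\varepsilon$ from those of value at most $\xi$.
\end{theorem}

\begin{lemma}\label{lem:weak}
For every $r\ge2$ there is $\Gamma$ with $|\Gamma|\ge r$ such that it is NP-hard to distinguish $r$-satisfiable $\Gamma$-games from weakly $r$-sound ones.
\end{lemma}

\begin{proof}
Put $\xi=r^{-3}/4$. Every instance has value at least $1/|\Gamma|$, so Theorem~\ref{thm:ug} gives $|\Gamma|\ge r$. We choose $\varepsilon$ at the end.

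We first bound the degrees, as in~\cite{MR,DH}. There is $D=D(\xi)$ for which $D$-regular multigraphs of every order, with nontrivial normalized eigenvalues at most $\xi$ in absolute value, can be constructed in polynomial time. For each right vertex $v$, put such an expander on the edges at $v$, and replace $v$ by one copy for each of these edges. The copy for $e$ receives the constraints of the $D$ neighbors of $e$ in the expander. Every constraint is used $D$ times, so the value does not decrease.

The value increases by at most $\xi$. To see this, fix the left labels. Let $f_a$ be the indicator of the edges at $v$ that ask for label $a$, and let $A$ be the averaging operator of the expander. Then
\[
\E\max_aAf_a\le\max_a\E f_a+\Big(\sum_a\|Af_a-\E f_a\|_2^2\Big)^{1/2}\le\max_a\E f_a+\xi .
\]
After doing the same on the left, we have left degree $D$ and right degree $D^2$, and the value is at least $1-\varepsilon$ or at most $3\xi$.

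Let $W$ be the left side and $X=W\times\Gamma$. For any two edges $e=wv$ and $e'=w'v$ and any $b\in\Gamma$, join $(w,c_e+b)$ to $(w',c_{e'}+b)$. Let $d$ be the distance in this graph.

Suppose that a labelling satisfies a $1-\varepsilon$ fraction of the constraints. Put $\sigma(w,a)=\mathrm{lab}(w)+a$. Let $X_0$ consist of the pairs $(w,a)$ for which no violated constraint has an end within distance $2r$ of $w$. If $\varepsilon$ is small enough in terms of $D$ and $r$, then $X_0$ and $\sigma$ show that the game is $r$-satisfiable.

Suppose that the game is not weakly $r$-sound, as witnessed by $Z,J,J'$. Since $d$ satisfies the triangle inequality, $J(p)$ meets $J'(p')$ whenever $p,p'\in Z$ and $d(p,p')\le1$. Write $Z=W'\times\Gamma$. Give each $w\in W'$ the list $J(w,0)$. For each right vertex $v$ with a neighbor in $W'$, choose an edge $e'=w'v$ with $w'\in W'$, and give $v$ the list $J'(w',c_{e'})$. For every edge $e=wv$ with $w\in W'$, the list of $v$ meets $J(w,c_e)=J(w,0)+c_e$. Random labels from the lists therefore satisfy, in expectation, a fraction at least $r^{-3}>3\xi$ of the constraints.
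\end{proof}

Together with Theorem~\ref{thm:gadget}, this determines the threshold for bounded stability.

\begin{theorem}\label{thm:stab}
Let $k\ge2$ and $\varepsilon>0$. For graphs $G$ with stability at most $k$ and $\chi(G)=|V(G)|/k$, it is NP-hard to distinguish $\chi_b(G)\ge(c_k-\varepsilon)\chi(G)$ from $\chi_b(G)\le(1+\varepsilon)\chi(G)$. Hence approximating $\chi_b$ on these graphs within any constant below $c_k$ is NP-hard.
\end{theorem}

We pass to co-bipartite graphs by taking a double cover, as is done for maximal matchings in~\cite{DLM}.

\begin{theorem}\label{thm:109}
It is NP-hard to approximate $\chi_b$ on co-bipartite graphs within any constant below $10/9$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:weak} and Theorem~\ref{thm:gadget}, the following two cases are NP-hard to distinguish for a triangle-free graph $H$ on $n$ vertices: either $\chi_b(\overline H)\ge(1-\delta)2n/3$, or every stable set of $H$ has at most $\delta n$ vertices. Let $H'$ have vertices $v^1,v^2$ for $v\in V(H)$, and edges $u^1v^2,v^1u^2$ for $uv\in E(H)$. Let $G=\overline{H'}$.

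Since $H$ is triangle-free, a strongly maximal matching of $H$ lifts to one of $H'$. So $\chi_b(G)\ge(1-\delta)4n/3$ in the first case.

In the second case, let $M$ be a strongly maximal matching of $H'$ with $n-m$ edges. Draw an arc from $u$ to $v$ whenever $u^1v^2\in M$. This partitions $V(H)$ into directed cycles and $m$ directed paths, possibly trivial. The initial vertices of paths with no neighbor among the initial vertices form a stable set, and the same holds for terminal vertices. Discard the at most $2\delta n$ paths that start or end in these sets.

Let $v_0\dots v_l$ be a remaining path. The vertices $v_0^2$ and $v_l^1$ are unmatched, and both $v_0^1$ and $v_l^2$ have unmatched neighbors. So $l\ge1$ by maximality, and $v_1^1$ and $v_{l-1}^2$ have unmatched neighbors too. If $l\le3$, some edge of $M$ joins one of $v_0^1,v_1^1$ to one of $v_{l-1}^2,v_l^2$, giving an augmenting path of length three. Thus each remaining path has at least five vertices, and $m\le n/5+2\delta n$. It follows that $\chi_b(G)\le(6/5+2\delta)n$. The ratio of the two bounds tends to $10/9$ as $\delta\to0$.
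\end{proof}

\section{The threshold for co-bipartite graphs}\label{sec:cobip}

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\bigcap_{\xi>0}\mathrm{BPTIME}(2^{n^\xi})$, no polynomial algorithm distinguishes
\[
\chi_b(G)\ge(c_k-\varepsilon)\chi(G)\qquad\text{from}\qquad\chi_b(G)\le(1+\varepsilon)\chi(G)
\]
for complements $G$ of $k$-partite graphs with $\chi(G)=|V(G)|/k$. In particular, under this assumption, $4/3$ is the best constant approximation ratio for $\chi_b$ on co-bipartite graphs.
\end{theorem}

For $k=2$, this also says that a minimum strongly maximal matching of a bipartite graph cannot be approximated within a constant below $3/2$.

To prove the theorem we need sound games, in which the sets $Z$ and $Z'$ may be unrelated. We build them from a gap problem on hypergraphs.

\subsection{Dense subhypergraphs}

A hypergraph $(U,E)$ may have repeated hyperedges, and all hyperedges are nonempty. It is \emph{$(\alpha,\beta)$-dense} if some vertex set of density at most $\alpha$ contains a fraction at least $\beta$ of the hyperedges. For rational constants $0<\alpha<\alpha'<1$ and $0<\beta'<\beta<1$, the problem $\Dense(\alpha,\beta;\alpha',\beta')$ is to distinguish $(\alpha,\beta)$-dense hypergraphs (yes-instances) from those that are not $(\alpha',\beta')$-dense (no-instances).

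We use Khot's quasi-random PCP, with the proof bits as vertices and the query sets as hyperedges.

\begin{theorem}[\cite{Khot}; see also~\cite{AMS}]\label{thm:khot}
For every $\xi>0$ there is an integer $q$, tending to infinity as $\xi\to0$, and a randomized algorithm with the following properties. It maps a SAT formula of size $n$, in time $2^{O(n^\xi)}$, to a hypergraph with hyperedges of size at most $q$. With high probability, if the formula is satisfiable, some half of the vertices contains a fraction at least $(1-O(1/q))2^{1-q}$ of the hyperedges. If it is not, every half contains a fraction at most $2^{-q}+2^{-20q}$.
\end{theorem}

A random half of the vertex set, chosen inside a set of density between $\frac12$ and $\frac12+\frac1{20q}$, retains each hyperedge of that set with probability at least $9/10$. So for small $\xi$, the algorithm is a reduction to
\begin{equation}\label{eq:khot}
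\Dense\big(\tfrac12,\ \tfrac32\,2^{-q};\ \tfrac12+\tfrac1{20q},\ \tfrac65\,2^{-q}\big).
\end{equation}

\begin{lemma}\label{lem:amplify}
For every integer $C\ge2$, each problem $\Dense(\alpha,\beta;\alpha',\beta')$ reduces in polynomial time to some problem $\Dense(\alpha_1,\beta_1;C\alpha_1,\beta_1/C)$.
\end{lemma}

\begin{proof}
Choose $s$ with $C\alpha^s<\alpha'^s$, and then $t>s$ with $t^s\beta'^{\,t-s}<\beta^t/C$. Put $\alpha_1=\alpha^s$ and $\beta_1=\beta^t$. The new vertex set is $U^s$, and each $(e_1,\dots,e_t)\in E^t$ gives the hyperedge $(e_1\cup\dots\cup e_t)^s$. In a yes-instance with dense set $S$, take $S^s$.

In a no-instance, let $B\subseteq U^s$ have density less than $\alpha'^s$. Reveal random hyperedges $e_1,\dots,e_t$ one at a time. We maintain a prefix $(u_1,\dots,u_j)$, initially empty, such that $B$ has density less than $\alpha'^{s-j}$ among its extensions. By Markov's inequality, the vertices that cannot be appended have density less than $\alpha'$. So with probability at least $1-\beta'$, the next hyperedge contains a vertex that can be appended, and we append it. After $s$ successes we have a point of the new hyperedge outside $B$. The probability of fewer than $s$ successes is at most $t^s\beta'^{\,t-s}$.
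\end{proof}

\subsection{A coupling}

We use the sequential coupling of Marton~\cite{Marton}. Let $A,A'\subseteq\Sigma_1\times\dots\times\Sigma_T$ have density at least $\gamma$, and put $\kappa=2\ln(1/\gamma)$. The \emph{mass} of a function on $\Sigma_i$ is its mean. Draw $x$ uniformly from $A$, and build $y$ position by position.

Let $f_i$ be the probability density of $x_i$ given $x_1,\dots,x_{i-1}$, relative to the uniform measure. Let $g_i$ be that of the $i$th entry of a uniform point of $A'$ that starts with $y_1,\dots,y_{i-1}$. Position $i$ is \emph{changed} with probability
\[
\pi_i=\big(1-g_i(x_i)/f_i(x_i)\big)_+,
\]
and otherwise $y_i=x_i$. Given the earlier positions, $x_i$ has unnormalized density $(f_i-g_i)_+$ on the event of a change. On this event we draw $y_i$ according to some coupling of $(f_i-g_i)_+$ with $(g_i-f_i)_+$, which we may choose depending on the earlier positions. Then $y$ is uniform on $A'$.

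\begin{lemma}\label{lem:coupling}
There are $h_i\ge0$, determined by the positions before $i$, with $\E\sum h_i^2\le\kappa$ and $\E\sum h_i\le\sqrt{\kappa T}$, such that:
\begin{itemize}
\item[$(i)$] the mass of $|f_i-g_i|$ on a set of density at most $\lambda$ is at most $3h_i\sqrt\lambda+h_i^2$;
\item[$(ii)$] for $0<\theta\le1$, the mass of $(|f_i-g_i|-\theta)_+$ is at most $4h_i^2/\theta$;
\item[$(iii)$] $\E\pi_i^2\le8\,\E h_i^2$.
\end{itemize}
In particular, the expected number of changes is at most $3\sqrt{\kappa T}+\kappa$.
\end{lemma}

\begin{proof}
Let $u_i^2=(\sqrt{f_i}-1)^2+(\sqrt{g_i}-1)^2$ with $u_i\geq0$, and let $h_i^2$ be the mass of $u_i^2$. For a probability density $f$, the mass of $(\sqrt f-1)^2$ is at most that of $f\ln f$. So the chain rule for relative entropy gives $\E\sum h_i^2\le\kappa$, and Cauchy--Schwarz gives the bound on $\E\sum h_i$.

Pointwise, $|f_i-g_i|\le3u_i+u_i^2$. This yields $(i)$ by Cauchy--Schwarz, and $(ii)$ because $3u_i\le\theta+9u_i^2/(4\theta)$. Finally, $(f_i-g_i)_+^2/f_i\le4(\sqrt{f_i}-\sqrt{g_i})^2\le8u_i^2$, which gives $(iii)$.
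\end{proof}

We will also twice use the following consequence of the central limit theorem. Suppose that each of $T$ independent voters votes for each $a\in\Gamma$ with probability $\beta/R$, and otherwise abstains. For each $\lambda>0$ there is $\zeta>0$, depending only on $R$ and $\lambda$, such that for all large $T$ the winner leads by more than $\zeta\sqrt{\beta T}$ with probability at least $1-\lambda$.

\subsection{Sound games}

The gap in the next lemma resembles those that Bansal and Khot~\cite{BK} and Manurangsi~\cite{Man} derive from strengthenings of the Unique Games Conjecture.

\begin{lemma}\label{lem:graph}
Fix a problem $\Dense$, a nontrivial group $\Gamma$, and $0<\gamma<1$. From an instance one can construct in polynomial time a graph $W$, with a loop at each vertex and a free action of $\Gamma$ by automorphisms, such that:
\begin{itemize}
\item for a yes-instance, there are an invariant set $W_0$ of density at least $1-\gamma$ and an equivariant $\sigma\colon W_0\to\Gamma$ that agrees on adjacent vertices of $W_0$;
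\item for a no-instance, any two vertex sets of density at least $\gamma$ are joined by an edge.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\zeta>0$ so that the winner of the vote above leads by more than $8\zeta\sqrt{\beta T}$ with probability at least $1-\gamma/2$. Put $\kappa=2\ln(2/\gamma)$ and take an integer $C\ge4\cdot10^4\kappa/\zeta^2$. By Lemma~\ref{lem:amplify}, we may assume that $(U,E)$ is an instance of $\Dense(\alpha,\beta;C\alpha,\beta/C)$. By repeating hyperedges, we may assume that $\beta|E|$ is an integer. Let $T$ be a sufficiently large constant, and put $s=\zeta\sqrt{\beta T}$.

Let $\Sigma=E\times\Gamma$. A \emph{menu} is a list of $\lfloor s/\beta\rfloor$ hyperedges followed by $\lfloor s/\alpha\rfloor$ vertices. A menu \emph{covers} a set of positions of $y\in\Sigma^T$ if these positions can be assigned to distinct entries of the menu, so that the hyperedge of $y_i$ equals or contains the entry assigned to $i$.

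The vertices of $W$ are the pairs $(x,M)$ with $x\in\Sigma^T$ and $M$ a menu. The group translates the second components of all the $x_i$. Let $(x,M)$ and $(y,M')$ be adjacent if, among the positions where $x$ and $y$ differ, $M$ covers all but at most $s$ positions of $y$, and $M'$ covers all but at most $s$ positions of $x$.

\medskip\noindent\emph{Yes-instances.}
Let $S$ have density at most $\alpha$, and let $E_1$ be a $\beta$ fraction of the hyperedges, all contained in $S$. Call a menu entry \emph{active} if it belongs to $S$ or to $E_1$. Position $i$ of $x$ votes for $a$ if $x_i\in E_1\times\{a\}$. Let $W_0$ consist of the pairs $(x,M)$ in which $M$ has at most $3s$ active entries and the winner leads by more than $8s$. Let $\sigma$ be the winner.

The number of active entries has mean and variance at most $2s$, so $W_0$ has density at least $1-\gamma$ for large $T$. A voting position can be assigned only to an active entry. Hence, for adjacent vertices of $W_0$, each of $x$ and $y$ casts at most $4s$ votes in the positions where they differ. So they have the same winner.

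\medskip\noindent\emph{No-instances.}
Let $\mathcal A,\mathcal A'\subseteq V(W)$ have density at least $\gamma$. Let $A$ be the set of those $x$ for which a fraction at least $\gamma/2$ of the menus satisfy $(x,M)\in\mathcal A$, and define $A'$ likewise. Both have density at least $\gamma/2$. Couple $x\in A$ and $y\in A'$ as above, taking $x_i$ and $y_i$ independent on the event of a change. The resulting joint law is symmetric in the roles of $A$ and $A'$. We now realize it together with a menu that covers most changed positions of $y$.

Put $\theta=s/(100\beta T)$. At position $i$, let $\varphi=(g_i-f_i)_+$ and $\varphi^0=\min\{\varphi,\theta\}$. Let $m_i$ be the mass of $\varphi-\varphi^0$, so that $m_i\le4h_i^2/\theta$. Fractionally assign as much of this mass as possible from elements of $\Sigma$ to vertices of their hyperedges, with no vertex receiving more than $m_i/(C\alpha|U|)$. Let $\varphi^1$ be the assigned part and $\varphi^2$ the rest.

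If $m_i>0$, the saturated vertices have density at most $C\alpha$. By maximality, $\varphi^2$ is supported on hyperedges all of whose vertices are saturated, and these have density less than $\beta/C$. By Lemma~\ref{lem:coupling}$(i)$, the mass of $\varphi^2$ is at most $3h_i\sqrt{\beta/C}+h_i^2$.

Take an infinite stream of independent uniform hyperedges and another of independent uniform vertices, both independent of $x$. When position $i$ is changed, choose a type $j\in\{0,1,2\}$ with probability proportional to the mass of $\varphi^j$, and draw $y_i$ proportionally to $\varphi^j$ as follows.
\begin{itemize}
\item For type $0$, draw the hyperedge of $y_i$ by rejection sampling from the unread part of the first stream. Then draw $y_i$ given its hyperedge.
\item For type $1$, draw a vertex, with probability proportional to the mass it received, by rejection sampling from the unread part of the second stream. Then draw $y_i$ proportionally to the mass it sent to that vertex.
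\item For type $2$, draw $y_i$ directly.
\end{itemize}
Rejection sampling from a probability density bounded by $D$ reads $D$ entries on average. Given the earlier positions, type $j$ occurs with probability equal to the mass of $\varphi^j$. So position $i$ reads on average at most $\theta$ hyperedges and at most $m_i/(C\alpha)$ vertices. In total, the expected numbers of entries read are at most
\[
\theta T=\frac{s}{100\beta}\qquad\text{and}\qquad\frac{4\kappa}{\theta C\alpha}=\frac{400\kappa s}{\zeta^2C\alpha}\le\frac s{100\alpha}.
\]
The expected number of changes of type $2$ is at most $3\sqrt{\kappa\beta T/C}+\kappa\le s/50$.

Let $M_0$ be the menu formed by the initial segments of the streams. By Markov's inequality, with probability at least $0.94$ it covers all but $s/2$ of the changed positions of $y$. Moreover, $M_0$ is uniform given $x$. So by Lemma~\ref{lem:coupling}, applied to menus, we can turn it into a menu $M$ with $(x,M)\in\mathcal A$ by changing $O(T^{1/4})=o(s)$ entries on average. Each changed entry uncovers at most one position. Hence, with probability at least $0.9$, the menu $M$ covers all but $s$ of the changed positions of $y$.

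By symmetry there is a random menu $M'$ with $(y,M')\in\mathcal A'$ that does the same for $x$. Sample $M$ and $M'$ independently given $(x,y)$. With probability at least $0.8$, the vertices $(x,M)$ and $(y,M')$ are adjacent.
\end{proof}

A second product gives the control over $Y(p)$ that soundness requires.

\begin{lemma}\label{lem:sound}
Let $r\ge2$ and $\Gamma=\Z_R$ with $R>r^2$. Every problem $\Dense$ reduces in polynomial time to distinguishing $r$-satisfiable $\Gamma$-games from $r$-sound ones.
\end{lemma}

\begin{proof}
Choose $\zeta>0$ so that, in a vote with $m$ voters and no abstentions, the winner leads by more than $2r\zeta\sqrt m$ with probability at least $1-1/(2r)$ for all large $m$. Let $m$ be sufficiently large in terms of $r$, $R$ and $\zeta$, and put $b=\zeta\sqrt m$. Take $W$ from Lemma~\ref{lem:graph} with $\gamma=1/(2rm)$.

Let $X=V(W)^m$, with the diagonal action. Let $d(p,q)$ be the least integer $j\ge0$ such that $p$ and $q$ differ in at most $jm^{3/4}$ positions and are nonadjacent in at most $jb$ positions.

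For a yes-instance, let position $i$ of $p\in W_0^m$ vote for $\sigma(p_i)$. By equivariance, these votes are uniform. Let $X_0$ consist of those $p\in W_0^m$ whose winner leads by more than $2rb$. Its density is at least $1-1/r$. If $p,q\in X_0$ and $d(p,q)\le r$, then at most $rb$ votes differ, so the winners agree. The game is thus $r$-satisfiable.

For a no-instance, let $Z,Z',J,J',Y$ be given. Let $F$ and $F'$ be the most frequent values of $J$ and $J'$. As $|F||F'|<R$, some translate $F'+a$ is disjoint from $F$. By equivariance, both
\[
A=\{p\in Z:J(p)=F\}\quad\text{and}\quad A'=\{p\in Z':J'(p)=F'+a\}
\]
have density at least $2^{-R}/r$. Couple $p\in A$ and $p'\in A'$ as in Lemma~\ref{lem:coupling}, with $\kappa=2\ln(2^Rr)$. At each position, match as much of $(f_i-g_i)_+$ as possible to $(g_i-f_i)_+$ along edges of $W$, and couple the two remainders arbitrarily.

The remainders have equal mass, and no edge joins their supports. So one support has density less than $\gamma$. By Lemma~\ref{lem:coupling}$(i)$, the expected number of positions where $p$ and $p'$ are nonadjacent is at most $3\sqrt{\gamma\kappa m}+\kappa=O(1)$ as $m\to\infty$. The expected number of changed positions is $O(\sqrt m)$.

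Let $Q(p)$ be the set of positions where $p$ differs from some member of $Y(p)$. Then $|Q(p)|\le r^{R+1}m^{3/4}$. Given all of $p$ and the earlier steps, position $i$ is changed with probability $\pi_i$. So by Cauchy--Schwarz and Lemma~\ref{lem:coupling}$(iii)$, the expected number of changed positions in $Q(p)$ is
\[
\E\sum_{i\in Q(p)}\pi_i\le\big(8\kappa r^{R+1}m^{3/4}\big)^{1/2}=O(m^{3/8}).
\]

For large $m$, some outcome therefore has at most $m^{3/4}$ changed positions, of which at most $b$ lie in $Q(p)$ or have $p_i$ nonadjacent to $p'_i$. Let $q\in Y(p)$. At every other changed position, $q_i=p_i$ is adjacent to $p'_i$. Hence $d(p',q)\le d(p,q)+1$. Finally, $J(p)\cap J'(p')=\emptyset$ by the choice of $A$ and $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sound} and Theorem~\ref{thm:gadget}, every problem $\Dense$ reduces in polynomial time to the stated gap problem. A polynomial algorithm for the latter would solve~\eqref{eq:khot} for every $q$. By Theorem~\ref{thm:khot}, SAT would then have a randomized $2^{O(n^\xi)}$-time algorithm for every $\xi>0$. The matching upper bound is Proposition~\ref{prop:upper}.
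\end{proof}

\subsection{The complexity assumption}

Randomness and subexponential time enter only through Theorem~\ref{thm:khot}. If $\Dense$ is NP-hard for a single choice of parameters, then the gap problem of Theorem~\ref{thm:main} is NP-hard for all $k$ and $\varepsilon$.

One possible source is the constant-factor hardness of uniform sparsest cut~\cite{USC}. Consider the following weighted cut gap problem, taken from~\cite{DkS}, in which we regard $\tau\in(0,1/2]$ and $B$ as constants. The input is a graph with a probability measure $\mu$ on its vertices and nonnegative edge weights of total at most $B$. In a yes-instance, some set $S$ has $\tau\le\mu(S)\le1-\tau$ and $\cut(S)\le1$. In a no-instance, every $S$ has $\cut(S)\ge(64/\tau)\mu(S)(1-\mu(S))$.

\begin{proposition}
If this problem is NP-hard for some constants $\tau$ and $B$, then Theorem~\ref{thm:main} holds under the assumption $\mathrm P\ne\mathrm{NP}$.
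\end{proposition}

\begin{proof}
Put $D=\lceil100(B+1)/\tau\rceil$, and let $A$ be $D$ minus twice the total edge weight. Give a vertex $v$ the weight $w(v)=\deg(v)+A\mu(v)$, where $\deg$ is the weighted degree. Take as hyperedges the edges, with doubled weights, and the singletons $\{v\}$, with weights $A\mu(v)$. Both totals equal $D$. A set $S$ contains hyperedges of weight $w(S)-\cut(S)$, and $|w(S)-D\mu(S)|\le2B$.

In a yes-instance, for some integer $j$ between $\tau D-2B$ and $(1-\tau)D+2B+1$, a set of weight at most $j$ contains hyperedges of weight at least $j-2$. In a no-instance, for every such $j$, a set $S$ of weight at most $j+3$ contains weight at most $j-5$. This is clear if $w(S)\le j-5$. Otherwise $\tau/2\le\mu(S)\le1-\tau/2$, so $\cut(S)\ge16$.

Replace vertices and hyperedges by polynomially many copies, in proportion to their weights up to a total error below $1/2$. Each hyperedge contains all copies of its vertices. The result is an instance of $\Dense(\frac{j+1}D,\frac{j-3}D;\frac{j+2}D,\frac{j-4}D)$. It suffices to try the constantly many values of $j$.
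\end{proof}

We have not verified that the instances of~\cite{USC} can be taken with constant total weight, and none of our theorems depends on this. Under $\mathrm P\ne\mathrm{NP}$ alone, what we prove for co-bipartite graphs is that the threshold lies between $10/9$ and $4/3$.

\end{document}
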